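\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\loc}{\mathrm{loc}}

\title[Beyond the scaling exponent]{Beyond the scaling exponent for evolution equations with fractional powers of the Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the exponent $p_c$ given by the test function method of D'Abbicco and Fujiwara is, in general, not the critical one. If the principal part of the equation is dispersive and $p_c<2+2/n$, then nonexistence of global weak solutions persists beyond $p_c$. For
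\[ u_{tt}+\mu(-\Delta)^\theta u_t+(-\Delta)^\sigma u=|u|^p,\qquad \sigma>1, \]
without damping or with noneffective damping, we find the critical exponent for small data in every space dimension. In high dimension it is either an exponent of Strauss type or an exponent which depends on the damping.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the powers $p>1$ for which the problem
\begin{equation}\label{eq:CP}
\begin{cases}
Lu=|\partial_t^\ell u|^p, & t>0,\ x\in\R^n,\\
\partial_t^ju(0,x)=u_j(x), & j=0,\dots,m-1,
\end{cases}
\qquad L=\sum_{j=0}^m a_j(-\Delta)^{\sigma_j}\partial_t^j,
\end{equation}
has no global solution. Here $\sigma_j\ge0$, $a_m=1$, $\sigma_m=0$ and $0\le\ell\le m-1$. We allow complex coefficients $a_j$. Consider data such that
\begin{equation}\label{eq:data}
u_j=0\ \ (j<\ell),\qquad u_j\in L^1\ \ (j\ge\ell),\qquad
I_0=\sum_{j\ge\ell,\ \sigma_{j+1}=0}a_{j+1}\int u_j\,dx>0 .
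\end{equation}
For real coefficients and under this sign condition, D'Abbicco and Fujiwara \cite[Theorem 1.2]{DF} excluded global weak solutions for $1<p\le p_c$, where
\begin{equation}\label{eq:pc}
p_c=\max_{\eta\in[0,\infty]}\frac{n+\eta}{(n+\eta-g(\eta))_+},\qquad
g(\eta)=\min_{a_j\ne0}\{(j-\ell)\eta+2\sigma_j\}.
\end{equation}

A main example is
\begin{equation}\label{eq:model}
u_{tt}+\mu(-\Delta)^\theta u_t+(-\Delta)^\sigma u=|u|^p,\qquad u(0)=0,\quad u_t(0)=u_1 .
\end{equation}
In \eqref{eq:model} we always assume $n>\sigma>1$ and either $\mu=0$, or $\mu=1$ and $\sigma<2\theta\le2\sigma$ (noneffective damping). Then $p_c=(n+\sigma)/(n-\sigma)$; for $n\le\sigma$ one would have $p_c=\infty$. Ebert and Louren\c co \cite{EL} proved that $p_c$ is critical when $\mu=0$ and $n\le2\sigma$. D'Abbicco and Ebert \cite{DE22} proved it when $\mu=1$ and $n^2-(3\sigma-2)n-2\sigma\le0$, and left open whether the critical exponent changes in higher dimension. Chen and Girardi \cite{CG} obtained lifespan estimates and a Dini condition at $p=p_c$. We know of no nonexistence result for \eqref{eq:model} with $p>p_c$ and small, rapidly decreasing data.

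We prove that the exponent changes exactly where the range of \cite{DE22} ends, and we compute it. We also extend the nonexistence range of \cite{DF} for every operator $L$ with the same mechanism.

The idea is to compare the upper bound on $\iint|u|^p$ given by scaling with a lower bound given by a solution of the adjoint equation. For the wave equation this is classical, see \cite{YZ,Z,ISW}. The closest earlier works are \cite{MS} and \cite{C}. Miyazaki and Sobajima \cite{MS} excluded scattering, below the Strauss exponent, for Schr\"odinger equations without gauge invariance. Chen \cite{C} treated radial solutions of \eqref{eq:model} with $\sigma=\theta=1$, by a positive adjoint solution and a recursion between cylinders of different sizes. Our adjoint solutions oscillate, so the source term could cancel their contribution. Most of our work goes into excluding this cancellation.

The paper is arranged as follows:
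\begin{itemize}
\item in Section~\ref{sec:weak}, we define solutions and recall the scaling bound;
\item in Section~\ref{sec:test}, we build oscillating test functions;
\item in Section~\ref{sec:crit}, we explain where the new exponent comes from;
\item in Sections~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:p3}, we prove the three theorems stated below;
\item in Section~\ref{sec:ex}, we apply them to plate and Schr\"odinger equations.
\end{itemize}

\begin{Definition}\label{def:crit}
Assume $1<p_c<\infty$. From now on $\eta$ is the maximum point in \eqref{eq:pc}, and $g=g(\eta)$. For $a_j\neq0$ put $e_j=(j-\ell)\eta+2\sigma_j-g\ge0$. We call $L$ \emph{dispersive} if $\eta>1$ and the polynomial $\sum_{e_j=0}a_jz^j$ has a simple root $i\omega$ with $\omega\in\R\setminus\{0\}$. In this case we put $\kappa=1+\min\{e_j: e_j>0\}\in(1,\infty]$ and
\[ p_*=\max\{p_c,\min\{p_S,p_D\}\}, \]
where $p_S$ is the positive root of
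\[ np^2-(n+2+2g-2\eta)p-2(\eta-1)=0, \]
and
\[ p_D=\frac{n+\eta+(\kappa-1)(n+1)}{n+\eta-g+(\kappa-1)n/2}\quad\text{if }\kappa<\infty,\qquad p_D=\infty\quad\text{if }\kappa=\infty. \]
With $p'=p/(p-1)$, we also write
\[ \delta=n+\eta-gp',\qquad \beta=n+1-np/2,\qquad \gamma=\beta-\delta . \]
\end{Definition}

We will see that $p_*>p_c$ if and only if $p_c<2+2/n$. Note that $\delta$ increases with $p$ and vanishes at $p_c$.

\begin{Theorem}\label{thm:weak}
Let $L$ be dispersive. There is $\delta_*=\delta_*(n,\eta,\omega)>0$ such that, if $p_c<p<p_*$ and $\delta<\delta_*$, then \eqref{eq:CP} has no global weak solution for any data satisfying \eqref{eq:data}. The same holds if $p=p_*>p_c$ and $\delta<\delta_*$, unless $\kappa<\infty$ and $p_*=p_S$.

If $\eta=2$, then $\delta_*>1$ for $n=3$, $\delta_*\ge2$ for $n\ge4$, and $\delta_*\ge4$ for $n\ge10$.
\end{Theorem}

So $p_c$ is never sharp for a dispersive operator with $p_c<2+2/n$. For \eqref{eq:model} and small data we remove the restriction on $\delta$ and prove that $p_*$ is critical. Here $\eta=\sigma$ and $g=2\sigma$, while $\kappa=\infty$ if $\mu=0$ and $\kappa=1+2\theta-\sigma$ if $\mu=1$. Thus
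\[ np_S^2-(n+2\sigma+2)p_S-2(\sigma-1)=0, \]
and $p_*>p_c$ if and only if $n^2-(3\sigma-2)n-2\sigma>0$. Solutions to \eqref{eq:model} are meant as in Definition~\ref{def:sol}. We put $\bar p=(n+2\sigma)/(n-2\sigma)_+$, which is larger than $p_*$.

\begin{Theorem}\label{thm:free}
Let $\mu=0$, so that $p_*=\max\{p_c,p_S\}$.
\begin{enumerate}
\item[(i)] If $p_*<p<\bar p$ and $u_1$ is small in $L^1\cap L^2$, then \eqref{eq:model} has a global solution.
\item[(ii)] If $p_c<p<p_*$ and $u_1=\eps f$, with any $f\in\mathcal S\setminus\{0\}$, then the lifespan satisfies $T_\eps\le C\eps^{-p\sigma/\gamma}$ for all small $\eps>0$. If moreover $np(p-1)\ge2(p+1)$, which is automatic for $\sigma\ge2$, then $T_\eps\ge c\,(\eps^p|\log\eps|)^{-\sigma/\gamma}$.
\end{enumerate}
\end{Theorem}

Let $\|f\|_W=\sum_Q\|f\|_{L^\infty(Q)}$, where $Q$ runs over the cubes of the unit grid.

\begin{Theorem}\label{thm:damped}
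Let $\mu=1$.
\begin{enumerate}
\item[(i)] If $p>p_*$, or if $p=p_*=p_S>p_c$, then \eqref{eq:model} has a global solution whenever $\|u_1\|_W$ is small.
\item[(ii)] If $p_c<p<p_*$ and $u_1=\eps f$, with $f\in\mathcal S$ and $\int f\,dx>0$, then \eqref{eq:model} has no global solution for any small $\eps>0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The range $p\le p_c$ is covered by \cite{DF}. Theorem~\ref{thm:damped}(i) shows that the exception in Theorem~\ref{thm:weak} is necessary: with damping, $p_S$ belongs to the existence range.

Three points remain open. For general $L$, or for large data, we do not know whether the condition $\delta<\delta_*$ is needed. For \eqref{eq:model} with $\mu=0$ or $p_D<p_S$, we settle the single value $p=p_*>p_c$ only when $\delta<\delta_*$. Finally, we do not treat $p\ge\bar p$ when $\mu=0$.
\end{Remark}

\section{Weak solutions and the scaling bound}\label{sec:weak}

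Let $N=n+2s_0$, where $s_0$ is the least fractional part of the non-integer $\sigma_j$ with $a_j\ne0$, or $s_0=1/2$ if there are none. Put $\jb x=(1+|x|^2)^{1/2}$. By \cite[Corollary 3.3]{DF},
\begin{equation}\label{eq:DF}
|a_j(-\Delta)^{\sigma_j}\jb x^{-N}|\le C\jb x^{-N}.
\end{equation}

\begin{Definition}\label{def:weak}
A \emph{test function} is a function $\Theta\in C_c^\infty([0,T),\mathcal S)$, or a product $\Theta=\psi(t)\jb{x/R}^{-N}$ with $\psi\in C_c^\infty([0,T))$ and $R>0$. We put $\Phi=(-\partial_t)^\ell\Theta$, $L^*=\sum_ja_j(-\Delta)^{\sigma_j}(-\partial_t)^j$ and
\[ \D(\Phi)=\sum_{\ell\le k<j\le m}a_j\int u_k\,(-\Delta)^{\sigma_j}(-\partial_t)^{j-1-k}\Phi(0,x)\,dx . \]
A function $u\in W^{\ell,p}_\loc([0,T),L^p(\jb x^{-N}dx))$, with $\partial_t^ju(0)=0$ for $j<\ell$, is a \emph{weak solution} to \eqref{eq:CP} if, for every test function,
\begin{equation}\label{eq:weak}
\D(\Phi)+\iint F\,\Phi\,dx\,dt=\iint \partial_t^\ell u\;L^*\Theta\,dx\,dt,\qquad F=|\partial_t^\ell u|^p .
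\end{equation}
\end{Definition}

This is the variant of the definition in \cite{DF} in which test functions need not be constant near $t=0$, see \cite[Remark 2.4]{DF}. The proof in \cite[Section 5]{DF} uses only test functions of the second kind and the integrability of the data, so it applies to our weak solutions.

\begin{Definition}\label{def:sol}
Let $S(t)$ be the fundamental solution of the linear part of \eqref{eq:model}. A \emph{solution} to \eqref{eq:model} is a function $u\in L^\infty_\loc([0,T),L^{p+1})$ such that
\begin{equation}\label{eq:Duh}
u(t)=S(t)*u_1+\int_0^tS(t-s)*|u(s)|^p\,ds .
\end{equation}
\end{Definition}

By Parseval's identity, solutions are weak solutions. For $p<\bar p$ they are unique (Section~\ref{sec:p2}), and they include the energy solutions, since $H^\sigma\subset L^{p+1}$.

For $R,K\ge1$ we define
\[ G(R)=\int_0^{R^\eta}\!\!\int F\,\jb{x/R}^{-N}dx\,dt,\qquad
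E(R,K)=\int_{KR^\eta}^{2KR^\eta}\!\!\int F\,\jb{x/(KR)}^{-N}dx\,dt . \]
Since $\eta>1$, we have $E(R,K)\le G(2KR)$. The next bound is contained in the proof of \cite[Theorem 1.2]{DF}.

\begin{Lemma}\label{lem:G}
Let $\delta>0$ and let $u$ be a weak solution on $[0,T)$. Then $G(R)\le CR^\delta$ whenever $R\geq1$ and $2R^\eta<T$. The constant is uniform for data bounded in $L^1$.
\end{Lemma}

\begin{proof}
Fix a smooth nonincreasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\psi=\chi^k$ with an integer $k\ge mp'$. The derivatives of $\psi$ up to order $m$, and its iterated primitives vanishing at infinity, are $O(\psi^{1/p})$. Take $\Phi=\psi(t/R^\eta)\jb{x/R}^{-N}$. By \eqref{eq:DF}, $|L^*\Theta|\le CR^{-g}\psi(t/R^\eta)^{1/p}\jb{x/R}^{-N}$. H\"older's inequality gives
\[ \iint F\Phi\le|\D(\Phi)|+CR^{\delta/p'}\Big(\iint F\Phi\Big)^{1/p},\]
and $|\D(\Phi)|\le C\sum\|u_j\|_{L^1}$.
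\end{proof}

\section{Oscillating test functions}\label{sec:test}

We call a family of functions $\phi$ \emph{bounded} if the $\hat\phi$ are supported in a fixed compact subset of $\R^n\setminus\{0\}$ and are bounded in every $C^k$. Since $\eta>1$, the Hessian of $|\xi|^\eta$ is nondegenerate. By stationary and nonstationary phase \cite[Chapter VIII]{St}, $w(s,\cdot)=e^{-i\omega s|D|^\eta}\phi$ satisfies, uniformly in such a family and for every $k$,
\begin{equation}\label{eq:sp}
|w(s,y)|\le C(1+s)^{-n/2},\qquad |w(s,y)|\le C_k|y|^{-k}\ \text{ if }|y|\ge C(1+s).
\end{equation}
In particular,
\begin{equation}\label{eq:w}
|w(s,y)|\lesssim(1+s)^{-n/2}\jb{y/(1+s)}^{-N}\lesssim(1+s+|y|)^{-n/2}.
\end{equation}

\begin{Lemma}\label{lem:rad}
Let $L$ be dispersive and let $\phi$ belong to a bounded family. Let $R$ be large and $1\le K\le R^{\kappa-1}$; if $\kappa=\infty$, all $R,K\ge1$ are allowed. Put $s=t/R^\eta$ and $y=x/R$. There is a test function with the following properties.
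\begin{enumerate}
\item[(a)] $\Phi$ satisfies \eqref{eq:w} and vanishes for $s\ge2K$. For $s\le1$, $|\Phi-\phi(y)|\le Cs\jb y^{-N}$.
\item[(b)] As $R,K\to\infty$, $\Phi\to w$ locally uniformly in $(s,y)$, and $\D(\Phi)\to I_0\phi(0)$.
\item[(c)] Every weak solution defined beyond the time $2KR^\eta$ satisfies
\begin{equation}\label{eq:rad}
\Big|\D(\Phi)+\iint F\Phi\Big|^p\le CR^{(p-1)\delta}K^{-\beta}E(R,K).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply the implicit function theorem at the simple root $i\omega$, with the powers $r^{e_j}$, $e_j>0$, as parameters. For small $r>0$ we get a root $z(r)$ of $\sum a_jr^{e_j}z^j$ with $|(r\partial_r)^k(z(r)-i\omega)|\le C_kr^{\kappa-1}$. If $\kappa=\infty$, then $z\equiv i\omega$. Put $\lambda(\xi)=|\xi|^\eta z(|\xi|/R)$ and
\[ \Theta=R^{\ell\eta}\chi(s/K)\,\mathcal F^{-1}\big(\lambda^{-\ell}e^{-s\lambda}\hat\phi\big)(y). \]
For $s\le2K\le2R^{\kappa-1}$, the factor $e^{-s(\lambda-i\omega|\xi|^\eta)}$ is bounded in every $C^k$ on the support of $\hat\phi$. So \eqref{eq:w} holds for the inverse Fourier transform above, and for its images under $\partial_s^j|D_y|^{a}$. Since $\Phi=\mathcal F^{-1}(e^{-s\lambda}\hat\phi)$ for $s\le K$, we get (a) and the first part of (b). All terms of $\D(\Phi)$ carry a negative power of $R$, except those with $j=k+1$ and $\sigma_j=0$. This gives the second part.

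In the new variables, $L^*=R^{-g-\ell\eta}\sum a_jR^{-e_j}|D_y|^{2\sigma_j}(-\partial_s)^j$, and this operator annihilates $e^{iy\cdot\xi-s\lambda(\xi)}$. So every term left in $L^*\Theta$ contains a derivative of $\chi(s/K)$, and
\[ |L^*\Theta|\le CR^{-g}K^{-1-n/2}\jb{y/K}^{-N}\,\mathbf 1_{K\le s\le2K}. \]
By H\"older's inequality, the right-hand side of \eqref{eq:weak} is at most
\[ CR^{-g}K^{-1-n/2}(K^{n+1}R^{n+\eta})^{1/p'}E(R,K)^{1/p}\]
in modulus, which is \eqref{eq:rad}.
\end{proof}

To use \eqref{eq:rad} we must bound its left-hand side from below. Let $Q_k=[0,k^\eta]\times\{|y|\le k\}$. We call $b\in(0,n/2)$ \emph{admissible} if there is $\phi$, with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$, such that $|\int w\,d\nu|\ge1$ for all positive measures $\nu$ on $[0,\infty)\times\R^n$ with
\begin{equation}\label{eq:nu}
\nu(Q_1)=1,\qquad \nu(Q_k)\le k^b\quad\text{for all }k\ge1 .
\end{equation}
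We define $\delta_*$ as the supremum of the admissible numbers. By a dyadic decomposition, any function $w$ satisfying \eqref{eq:w} obeys
\begin{equation}\label{eq:tail}
\int_{Q_k^c}|w|\,d\nu\le Ck^{b-n/2},\qquad k\geq 1.
\end{equation}

\begin{Lemma}\label{lem:pos}
We have $\delta_*>0$. If $\eta=2$, then $\delta_*$ satisfies the bounds in Theorem~\ref{thm:weak}.
\end{Lemma}

\begin{proof}
Dilating a function with $\phi(0)=3$, we can arrange $\operatorname{Re}w\ge2$ on $Q_1$. For $b\le n/4$ we have $\int_{Q_1^c}|w|\,d\nu\le C(k^b-1)+Ck^{-n/4}$. This is less than $1$ if we take $k$ large and then $b$ small. Hence $\delta_*>0$.

Let $\eta=2$. By conjugation we may assume $\omega>0$. Let $0<B<n$. Writing $|y|^{-B}$ as a superposition of heat kernels, we get
\[ e^{z\Delta}|y|^{-B}=cz^{-B/2}\int_0^1f_B(\tau)e^{-\tau|y|^2/(4z)}d\tau,\qquad f_B(\tau)=\tau^{\frac B2-1}(1-\tau)^{\frac{n-B}2-1}, \]
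for $z>0$, and by continuation for $\operatorname{Re}z\ge0$, $z\ne0$. Suppose that
\begin{equation}\label{eq:sin}
Z_B(r)=\int_0^1f_B(\tau)\sin(r\tau)\,d\tau\ge0\quad\text{for all }r>0 .
\end{equation}
Then $\Psi=-ie^{i\pi B/4}e^{i\omega(s+1)\Delta}|y|^{-B}$ has nonnegative real part. Fix $\phi_0\ge0$, $\phi_0\not\equiv0$, with $\hat\phi_0\in C_c^\infty(\{|\xi|<1\})$. Being analytic, $\phi_0$ is positive almost everywhere. So $\operatorname{Re}\Psi*\phi_0$ is continuous and positive, and we may assume that it is at least $2$ on $Q_1$.

The dyadic piece of $\Psi*\phi_0$ with frequencies $|\xi|\approx2^{-j}$ has the form $2^{-jB}w_j(4^{-j}s,2^{-j}y)$, where the $w_j$ come from a bounded family. Its integral against $\nu$ is $O(2^{j(b-B)})$. If $b<\min\{B,n/2\}$, we remove the pieces with large $j$ and find that $b$ is admissible. So \eqref{eq:sin} implies $\delta_*\ge\min\{B,n/2\}$.

If $n\ge4$, then $f_2$ is nonincreasing, so \eqref{eq:sin} holds for $B=2$. If $n\ge10$, it holds for $B=4$. Indeed, $(1-\tau)^{(n-6)/2}$ is a positive superposition of the functions $(a-\tau)_+^2$, and
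\[ \int_0^1\tau(1-\tau)^2\sin(r\tau)\,d\tau=2r^{-4}\big(r(2+\cos r)-3\sin r\big)\ge0, \]
because $r-3\sin r/(2+\cos r)$ has derivative $(1-\cos r)^2/(2+\cos r)^2$.

Finally let $n=3$. Then $f_1=\tau^{-1/2}$ is strictly decreasing, so $Z_1>0$. Uniformly for $B\in[1,5/4]$, $Z_B(r)/r$ has a positive limit as $r\to0$, and
\[ Z_B(r)=\Gamma(B/2)\sin(\pi B/4)\,r^{-B/2}+O(r^{-(3-B)/2})\quad\text{as }r\to\infty. \]
By compactness, \eqref{eq:sin} holds for some $B>1$.
\end{proof}

\section{The critical exponent}\label{sec:crit}

Inequality \eqref{eq:rad} has the following meaning. Unless there is cancellation, a source of mass $M$ in $Q_R$ emits a wave of frequency $1/R$. At distance $KR$ this wave is a new source, of mass $M^pR^{-(p-1)\delta}K^\beta$. Since $\eta>1$, it gets there before the time $(KR)^\eta$, so it is counted in Lemma~\ref{lem:G}. The lower order terms let it travel up to distance $R^\kappa$. Thus a mass $R^b$ at scale $R$ produces a mass $\rho^{\Lambda(b)}$ at scale $\rho=R^\kappa$, where
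\[ \Lambda(b)=\frac p\kappa\,b+b_1,\qquad \kappa b_1=(\kappa-1)\beta-(p-1)\delta . \]

We now record the algebraic facts used in the proofs. Since $(p-1)\delta=(n+\eta-g)p-(n+\eta)$, both $\gamma$ and $b_1$ are strictly decreasing in $p$. They vanish at $p_S$ and at $p_D$, respectively. At $p=p_c$ both have the sign of $\beta$. So $p_S>p_c$ if and only if $p_c<2+2/n$, and the same is true for $p_D$ when $\kappa<\infty$. Moreover,
\begin{equation}\label{eq:Ld}
\Lambda(\delta)-\delta=(\kappa-1)\gamma/\kappa .
\end{equation}

For \eqref{eq:model} we have $(p-1)\delta=n(p-1)-\sigma(p+1)$, hence
\begin{equation}\label{eq:alg}
(p-1)\delta+2\beta=n+2-\sigma(p+1)<n .
\end{equation}
If $p_c<p\le p_S$, that is, $0<\delta\le\beta$, this gives
\begin{equation}\label{eq:alg2}
\beta<n/2,\qquad \delta<n/(p+1),\qquad p<\bar p .
\end{equation}
Indeed, the second inequality reads $np(p-1)<\sigma(p+1)^2$, which implies the third.

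\section{Proof of Theorem~\ref{thm:weak}}\label{sec:p1}

Suppose that $u$ is a global weak solution, and fix an admissible $b>\delta$. Put
\[ M(R)=I_0+\iint_{Q_R}F,\qquad M^*(\rho)=\sup_{R\ge\rho}M(R)(\rho/R)^b . \]
Then $G\lesssim M^*$, since $b<N$, and $M^*(\rho)\lesssim\rho^\delta$ by Lemma~\ref{lem:G}. Call $R$ \emph{good} if $M^*(R)=M(R)$. Since $b>\delta$, the supremum is attained. So for every $\rho\geq1$ there is a good $R\ge\rho$ with
\begin{equation}\label{eq:good}
M(R)=M^*(\rho)(R/\rho)^b .
\end{equation}

Let $R$ be good. Add to $F\,dx\,dt$ a point mass $I_0$ at the origin, divide by $M(R)$, and pass to the variables $(s,y)$. The resulting measure $\nu$ satisfies \eqref{eq:nu}. Apply Lemma~\ref{lem:rad} to the function $\phi$ given by admissibility. By (a), (b) and \eqref{eq:tail}, $\int|\Phi-w|\,d\nu\to0$ as $R,K\to\infty$, and $\D(\Phi)-I_0\phi(0)\to0$. Hence $|\D(\Phi)+\iint F\Phi|\ge M(R)/2$. We conclude that, for all large good $R$ and all large $K\le R^{\kappa-1}$,
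\begin{equation}\label{eq:step}
M(R)^pR^{-(p-1)\delta}K^\beta\lesssim E(R,K)\lesssim M^*(KR).
\end{equation}

\emph{The case $\kappa=\infty$, $\gamma\ge0$.} Fixing $R$ in \eqref{eq:step}, we get $M^*(\rho)\gtrsim\rho^\beta$ for large $\rho$. This is a contradiction if $\gamma>0$.

If $\gamma=0$, then \eqref{eq:good} provides large good numbers $R_1,R_2,\dots$ with $M(R_i)\ge cR_i^\delta$ and $R_{i+1}^{\eta-1}>2R_i^{\eta-1}$. Given $J$, take $\rho$ large. By \eqref{eq:step}, $E(R_i,\rho/R_i)\ge c'\rho^\delta$ for $i\le J$. These integrals are taken over disjoint time intervals, so $Jc'\rho^\delta\le G(2\rho)\le C\rho^\delta$. This is false for large $J$.

\emph{The case $\kappa<\infty$, $\gamma>0$, $b_1\ge0$.} Take $K=R^{\kappa-1}$ in \eqref{eq:step}. Then $E(R,R^{\kappa-1})\gtrsim I_0^p$ for arbitrarily large $R$. So $F$ is not integrable, and $M(R)\to\infty$. Moreover, $M^*(R^\kappa)\ge cM(R)^pR^{\kappa b_1}$ for large good $R$. In terms of
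\[ h(\rho)=\log\big(c^{1/(p-1)}M^*(\rho)\big)/\log\rho, \]
this reads $h(R^\kappa)\ge\Lambda(h(R))$.

The affine function $\Lambda(a)-a$ is nonnegative at $0$ and positive at $\delta$, by \eqref{eq:Ld}. So it is positive on $(0,\delta']$ for some $\delta'\in(\delta,b)$. For all large $\rho$ we have $0<h(\rho)<\delta'$. For such $\rho$, the good $R$ in \eqref{eq:good} satisfies $h(R)\ge h(\rho)$, because $h(R)$ is a convex combination of $h(\rho)$ and $b$. Iterating, we get an increasing sequence $\rho_k$ with $h(\rho_{k+1})\ge\Lambda(h(\rho_k))$ and $h(\rho_k)\in[h(\rho_0),\delta']$. This is impossible, since $\Lambda(a)-a$ has a positive minimum on that interval. \qed

\section{Proof of Theorem~\ref{thm:free}}\label{sec:p2}

\subsection{Linear estimates}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. For $R\in2^{\mathbb Z}$, let $S_R$ be the Littlewood--Paley piece of $S$ with frequencies $1/(2R)\le|\xi|\le2/R$. Put $S_\lo=\sum_{R\ge2}S_R$ and $S_\hi=S-S_\lo$. Let $\Gamma_q(s)=s$ for $s\le1$ and $\Gamma_q(s)=s^{-n(1/2-1/q)}$ for $s\ge1$. Estimates of the following kind are known, see \cite{DE21,DE22}.

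\begin{Lemma}\label{lem:lin}
Let $1\le r\le q\le r'$, and let $R\ge2$ if $\mu=1$. Then
\begin{equation}\label{eq:lin}
\|S_R(t)*f\|_q\le CR^{\sigma-n(\frac1r-\frac1q)}\,\Gamma_q(t/R^\sigma)\,e^{-c\mu t/R^{2\theta}}\|f\|_r .
\end{equation}
If the kernel is restricted to $|x|\ge C\lambda(R+tR^{1-\sigma})$, with $\lambda\ge1$, the bound gains a factor $C_k\lambda^{-k}$ for every $k$. If $\mu=1$ and $R\le1$, then
\begin{equation}\label{eq:hi}
\|S_R(t)\|_q\le CR^{2\theta-n/q'}\exp(-ctR^{2\theta-2\sigma}),\qquad 1\le q\le\infty.
\end{equation}
In particular, $\|S_\hi(t)\|_1\le Ce^{-ct}$ if $\mu=1$.
\end{Lemma}

\begin{proof}
In the first range, $\hat S=e^{-\mu t|\xi|^{2\theta}/2}\sin(t\Omega)/\Omega$, where $\Omega^2=|\xi|^{2\sigma}-\mu|\xi|^{4\theta}/4$. We have $\Omega=|\xi|^\sigma+O(\mu|\xi|^{2\theta})$, with the corresponding bounds for derivatives. Put $s=t/R^\sigma$ and $y=x/R$. Then $R^{n-\sigma}e^{c\mu t/R^{2\theta}}S_R$ equals $s\phi(y)$ if $s\le1$, and $\sum_\pm e^{\pm is|D|^\sigma}\phi_\pm(y)$ if $s\ge1$, where $\phi,\phi_\pm$ range in a bounded family.

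Now \eqref{eq:sp} and Plancherel's theorem give \eqref{eq:lin} for $(r,q)=(1,1)$, $(1,\infty)$ and $(2,2)$. Interpolation gives the other cases. The bound for the restricted kernel follows from \eqref{eq:sp} and Young's inequality.

If $\mu=1$ and $|\xi|$ is large, then $\hat S=(e^{t\lambda_+}-e^{t\lambda_-})/(\lambda_+-\lambda_-)$, with symbols $\lambda_+\approx-|\xi|^{2\sigma-2\theta}$ and $\lambda_-\approx-|\xi|^{2\theta}$. On compact subsets of $\R^n\setminus\{0\}$, $\hat S$ and its derivatives decay exponentially. This gives \eqref{eq:hi}.
\end{proof}

Put $r_\alpha=n/(n-\alpha)$. For $0\le\alpha\le n/(p+1)$, the pair $r=r_\alpha$, $q=pr_\alpha\le p+1$ is allowed in \eqref{eq:lin}. Let $d_0=\frac n\sigma(\frac1r-\frac1q)-1>-1$ and $d_1=n(\frac12-\frac1q)$, so that
\begin{equation}\label{eq:d}
pd_0=1-(p-1)(\alpha-\delta)/\sigma,\qquad pd_1=1+\alpha-\beta .
\end{equation}
If $\mu=0$ and $d_0<d_1$, summing over $R$ gives $\|S(t)\|_{L^r\to L^q}\le Ct^{-d_0}$.

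Denote by $\bar d_0,\bar d_1$ the values for $\alpha=n/(p+1)$, that is, for $q=p+1$. If $p<\bar p$, then $\bar d_0<1$, and so $\bar d_1=\sigma(\bar d_0+1)/2>\bar d_0$. Hence the norm of $S(t):L^{(p+1)/p}\to L^{p+1}$ is locally integrable on $[0,\infty)$. By \eqref{eq:lin} and \eqref{eq:hi}, this is also true if $\mu=1$. Therefore solutions are unique for $p<\bar p$, as in \cite{S}.

For the rest of this section let $\mu=0$ and $p<\bar p$. Put $X=L^q\cap L^{p+1}$ and $Y=L^r\cap L^{(p+1)/p}$, so that $\||u|^p\|_Y\lesssim\|u\|_X^p$. If $d_0<d_1$, then
\begin{equation}\label{eq:XY}
\|S(t)*f\|_X\le Ct^{-d_0}\|f\|_Y .
\end{equation}
Only the $L^{p+1}$ norm needs a comment. For $S_\lo$ we use Bernstein's inequality. For $S_\hi$ we use \eqref{eq:lin} with $q=r'=p+1$. It gives $t^{-\bar d_0}$ for $t\le1$ and $t^{-\bar d_1}$ for $t\ge1$, and $\bar d_0\le d_0<d_1\le\bar d_1$.

\subsection{Proof of (i)}
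Here $\delta>\max\{\beta,0\}$. If $\delta>n/(p+1)$, take $\alpha=n/(p+1)$. Otherwise take $\alpha$ slightly smaller than $\delta$. In both cases $1/p<d_0<\min\{1,d_1\}$, by \eqref{eq:d}. In particular $q>2$, so $H^\sigma\subset X$. Using this for $t\le1$ and \eqref{eq:XY} for $t\ge1$, we get $\|S(t)*u_1\|_X\lesssim(1+t)^{-d_0}\|u_1\|_{L^1\cap L^2}$. Since
\[ \int_0^t(t-s)^{-d_0}(1+s)^{-pd_0}ds\lesssim(1+t)^{-d_0}, \]
\eqref{eq:Duh} defines a contraction on a small ball for the norm $\sup_t(1+t)^{d_0}\|u(t)\|_X$. \qed

\subsection{Proof of (ii)}
Take $\alpha=\min\{\beta,n/(p+1)\}$. Then $\alpha>\delta$, by \eqref{eq:alg2}. For either value of $\alpha$ we have $d_0<d_1$ and $0<d_1\le1/p$. Use \eqref{eq:lin} with $r=1$, together with $\Gamma_q(s)\le s^{-d_1}$. The sum over $R\ge2$ converges, because
\[ p(\sigma-n/q'+\sigma d_1)\le-\alpha-(p-1)\delta<0. \]
The sum over $R\le1$ converges because $f\in\mathcal S$. Hence $\|S(t)*f\|_X\lesssim(1+t)^{-d_1}$.

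Let $T\ge2$. In $L^p((0,T),X)$, the $p$-th power of the norm of the linear solution is $O(\eps^pT^{\beta-\alpha}\log T)$. Also $\|t^{-d_0}\|^p_{L^p(0,T)}=CT^{(p-1)(\alpha-\delta)/\sigma}$. By \eqref{eq:XY} and Young's inequality, \eqref{eq:Duh} defines a contraction on a ball of this space, provided that
\begin{equation}\label{eq:T}
\eps^pT^{\gamma'}\log T\le c,\qquad\text{where}\quad\gamma'=\beta-\alpha+(\alpha-\delta)/\sigma<\gamma .
\end{equation}
By H\"older's inequality, the Picard iterates also satisfy $\|u^{(k+1)}\|_{L^\infty X}\le C\eps+\frac12\|u^{(k)}\|_{L^\infty X}$. So the fixed point is the solution, and
\begin{equation}\label{eq:Y}
\int_0^T\|F(t)\|_{r_\alpha}dt\le C\eps^pT^{\beta-\alpha}\log T
\end{equation}
for all $T\geq2$ satisfying \eqref{eq:T}. If $np(p-1)\ge2(p+1)$, then $\alpha=\beta$ and $\gamma'=\gamma/\sigma$, which gives the lower bound for $T_\eps$. For $\sigma\ge2$ this condition follows from $\delta>0$.

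Now choose $\phi$ with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$ and $\int f\phi\,dx=1$. Apply Lemma~\ref{lem:rad} with $R=1$ and $K=A\eps^{-p/\gamma}$, where $A$ is a large constant. Then $\D(\Phi)=\eps$. Since $\gamma'<\gamma$, the time $T=2K$ satisfies \eqref{eq:T} for small $\eps$. By \eqref{eq:w}, $\|\Phi(t)\|_{n/\alpha}\lesssim(1+t)^{\alpha-n/2}$. Using \eqref{eq:Y} on dyadic intervals, and $\beta<n/2$, we get
\[ \iint F|\Phi|\lesssim\eps^p\sum_{j\ge1}j\,2^{j(\beta-n/2)}\lesssim\eps^p . \]
If $T_\eps>2(2K)^\sigma$, then \eqref{eq:rad} and Lemma~\ref{lem:G} give $\eps^p\lesssim K^{-\beta}G(2K)\lesssim K^{-\gamma}=A^{-\gamma}\eps^p$, with constants independent of $A$. This is false for large $A$. \qed

\section{Proof of Theorem~\ref{thm:damped}}\label{sec:p3}

\subsection{An upper bound}
In this subsection $p_c<p\le p_S$. Put
\[ q=pr_\beta,\qquad a=\delta+\gamma/p\in[\delta,\beta],\qquad \rho(t)=(1+t)^{\kappa/(2\theta)} . \]
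Then $pa=(p-1)\delta+\beta$ and $\Lambda(b)=\beta+p(b-a)/\kappa$. The number $\rho(t)$ is the distance covered by the waves which survive until time $t$. Let
\[ [f]_\rho^p=\rho^\beta\sum_Q\|f\|_{L^q(Q)}^p, \]
where $Q$ runs over the grid of cubes of side $\rho$. This norm is translation invariant up to constants. By H\"older's inequality and $\ell^p\subset\ell^q$,
\begin{equation}\label{eq:norm}
\|f\|_q^p\le\rho^{-\beta}[f]^p_\rho,\qquad
\sum_Q\big\||f|^p\big\|_{L^{r_\alpha}(Q)}\le\rho^{-\alpha}[f]^p_\rho\quad(0\le\alpha\le\beta).
\end{equation}
Similarly, for $\lambda\ge\rho$ we have $[f]^p_\lambda\lesssim(\lambda/\rho)^\beta[f]^p_\rho$, and $[f]_\rho^p\lesssim\lambda^\beta\|f\|_q^p$ if $f$ is supported in a ball of radius $\lambda$.

\begin{Lemma}\label{lem:atom}
Let $0<\tau\le t$ and $\rho=\rho(t)$. If $f$ is supported in a cube of side at most $\rho$, then
\[ [S_\lo(\tau)*f]_\rho\lesssim(1+\tau)^{-1/p}\rho^{\beta/p}\min\big\{\log(2\rho)\|f\|_{r_a},\ \rho(\tau)^{-a/\kappa}\|f\|_1\big\}. \]
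\end{Lemma}

\begin{proof}
We have $n(1/2-1/q)=1/p$, and $pa+\beta<n$ by \eqref{eq:alg}. So for $\alpha\in\{0,a\}$ the pair $(r_\alpha,q)$ is allowed in \eqref{eq:lin}, which gives
\[ \|S_R(\tau)*f\|_q\lesssim(1+\tau)^{-1/p}R^{\alpha-a}e^{-c\tau/R^{2\theta}}\|f\|_{r_\alpha}. \]
Let $\lambda=C(\rho+R+\tau R^{1-\sigma})$. Distinguishing $R^{2\theta}\le\tau$ from $R^{2\theta}\ge\tau$, we see that $\lambda\lesssim(\rho+R)(1+\tau/R^{2\theta})$. Split $\R^n$ into the ball of radius $\lambda$ around the cube and dyadic annuli. On the annuli use the bound for the restricted kernel. With a smaller $c$, we get
\[ [S_R(\tau)*f]_\rho\lesssim(1+\tau)^{-1/p}(\rho+R)^{\beta/p}R^{\alpha-a}e^{-c\tau/R^{2\theta}}\|f\|_{r_\alpha}. \]
The sum over $2\le R\le\rho$ gives the first bound if $\alpha=a$, and the second if $\alpha=0$. For $R>\rho$ take $\alpha=0$. Since $\beta/p<a$, the sum is $O((1+\tau)^{-1/p}\rho^{\beta/p-a}\|f\|_1)$. This is controlled by both bounds, because $\|f\|_1\le\rho^a\|f\|_{r_a}$.
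\end{proof}

\begin{Lemma}\label{lem:bar}
There are $c_0,C_0>0$ with the following property. Let $0<T\le\infty$. Let $H$ be a nondecreasing function such that, for $1\le\rho\le\rho(T)$,
\begin{equation}\label{eq:bar}
C_0\Big(\|u_1\|_W^p\,\rho^{b_1}+\log^{2p}(2\rho)\,\rho^\beta\sup_{\rho^{1/\kappa}\le R\le\rho}\big(H(R)R^{-a}\big)^p\Big)\le H(\rho)\le c_0\rho^\beta .
\end{equation}
Then \eqref{eq:model}, with $|u|^p$ replaced by $|u|^{\tilde p}$ for any $\tilde p\ge p$, has a bounded solution up to time $T$, and
\begin{equation}\label{eq:H}
(1+t)[u(t)]^p_{\rho(t)}\le H(\rho(t)).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $u$ satisfies \eqref{eq:H} and $|u|\le c_1\le1$, so that $F=|u|^{\tilde p}\le|u|^p$. We show that the next Picard iterate $U_\lo+U_\hi$ satisfies the same bounds. Write $\rho=\rho(t)$.

Split $F(s)$ along the grid of side $\rho(s)$, and apply Lemma~\ref{lem:atom} and \eqref{eq:norm}. If $\rho(s)\le\rho^{1/\kappa}$, then $1+t-s\approx1+t$ and we use the second bound of the lemma. Otherwise we use the first. This gives
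\[ [S_\lo(t-s)*F(s)]_\rho\lesssim\frac{\log(2\rho)\,\rho^{\beta/p}}{(1+t-s)^{1/p}(1+s)}\;\frac{H(\rho(s))}{\max\{\rho(s),\rho^{1/\kappa}\}^{a}} . \]
Likewise, $[S_\lo(t)*u_1]_\rho\lesssim(1+t)^{-1/p}\rho^{b_1/p}\|u_1\|_1$. Moreover,
\[ \int_0^t(1+t-s)^{-1/p}(1+s)^{-1}ds\lesssim(1+t)^{-1/p}\log(2\rho). \]
Hence $(1+t)[U_\lo]_\rho^p\le CC_0^{-1}H(\rho)$. By Bernstein's inequality and \eqref{eq:norm}, $\|U_\lo\|^p_\infty\le Cc_0$.

For the high frequencies we use $\|S_\hi(t)\|_1\le Ce^{-ct}$, $F\le c_1^{p-1}|u|$ and $[u_1]_1\le\|u_1\|_W$. The exponential absorbs all powers of $(1+t)/(1+s)$, so
\[ (1+t)[U_\hi]_\rho^p\le C\big(C_0^{-1}+c_1^{p(p-1)}\big)H(\rho),\qquad \|U_\hi\|_\infty\le C(\|u_1\|_W+c_1^p). \]
By \eqref{eq:bar} at $\rho=1$, $\|u_1\|_W^p\le c_0/C_0$. Choosing $C_0$ large, $c_1$ small and then $c_0$ small, we obtain the claim.

On bounded time intervals the iterates are thus bounded in $L^p\cap L^\infty$, and $\|S_\lo(t)\|_p$ and $\|S_\hi(t)\|_1$ are bounded. By the usual Volterra estimate, the iterates converge in $L^\infty_\loc L^p$. Fatou's lemma gives \eqref{eq:H}.
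\end{proof}

\subsection{Proof of (i)}
First let $p>\max\{p_c,p_D\}$. This case needs only $L^1$--$L^p$ estimates, as in \cite{DE21,DE22}. By \eqref{eq:lin}, for $R\ge2$,
\[ \int_0^\infty\|S_R(t)\|_p^p\,dt\lesssim R^{-(p-1)\delta+(\kappa-1)\beta_+}\log R,\qquad \|S_R(t)\|_\infty\lesssim R^{\sigma-n}. \]
Both powers are negative. So $S_\lo\in L^p\cap L^\infty$ and $S_\hi\in L^1$ on $(0,\infty)\times\R^n$. By Young's inequality, \eqref{eq:Duh} defines a contraction on a small ball of $(L^p\cap L^\infty)((0,\infty)\times\R^n)$. Since $F$ is integrable and bounded, the fixed point is in $L^\infty_\loc L^{p+1}$.

By Section~\ref{sec:crit}, only the powers $\tilde p\ge p_S>p_c$ remain. Apply Lemma~\ref{lem:bar} with $p=p_S$, so that $a=\beta=\delta>b_1$. Take
\[ H(\rho)=\eps\rho^\delta(A/\delta+\log\rho)^{-A},\qquad A=2p',\quad \eps=\|u_1\|_W . \]
This function is nondecreasing. Since $2p-Ap=-A$, the left-hand side of \eqref{eq:bar} is at most $C\eps^{p-1}H(\rho)$. So \eqref{eq:bar} holds with $T=\infty$ for small $\eps$. \qed

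\subsection{Proof of (ii)}
Now $0<\delta<a<\beta$ and $b_1>0$. Suppose that global solutions exist along a sequence $\eps\to0$. We write $A\lessapprox B$ for $A\le C|\log\eps|^CB$.

\emph{Step 1: the size of the source.} Let $b_0=0$ and $b_{k+1}=\Lambda(b_k)$. The affine function $\Lambda(b)-b$ is positive at $0$ and at $a$, since $\Lambda(a)=\beta$. So there is a first $J$ with $b_J\ge a$, and $0<b_1<\dots<b_J<\beta$. Put
\[ \bar M(\rho)=\max_{0\le k\le J}\eps^{p^k}\rho^{b_k},\qquad z_*=\frac{p^J}{b_J-\delta}. \]
Fix $z_0<z_*$ and define $T$ by $\rho(T)=\eps^{-z_0}$. We claim that, for small $\eps$, \eqref{eq:bar} holds with
\[ H(\rho)=\sum_{k=1}^J|\log\eps|^{A_k}\eps^{p^k}\rho^{b_k},\qquad A_1=1,\quad A_{k+1}=pA_k+2p+1 . \]
Indeed, the first term absorbs the data. For the $k$-th term with $k<J$, the supremum is attained at $R=\rho^{1/\kappa}$, and the result is absorbed by the next term. For $k=J$ it is attained at $R=\rho$. Up to logarithms, the result is the $J$-th term times $(\eps^{p^J}\rho^{b_J-\delta})^{p-1}$, and this factor is at most a positive power of $\eps$.

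By uniqueness and \eqref{eq:norm}, $(1+t)\|F(t)\|_{r_\alpha}\lessapprox\bar M(\rho(t))\rho(t)^{-\alpha}$ for $t\le T$ and $\alpha=0,\beta$. Note that $\bar M$ is nondecreasing and $\bar M(\rho)\rho^{-b_J}$ is nonincreasing. Hence, if $R\geq1$, $\|\varphi(t)\|_\infty\lesssim1$ and $\|\varphi(t)\|_{n/\beta}\lesssim R^\beta$, then
\begin{equation}\label{eq:AB}
\int_0^T\!\!\int F|\varphi|\lessapprox\bar M(R),\qquad
\int_{T_1}^T\!\int F|\varphi|\lessapprox\Big(\frac R{\rho(T_1)}\Big)^{\beta-b_J}\bar M(R)\quad\text{if }\rho(T_1)\ge R .
\end{equation}
Since $\beta<n/2$, this applies to the functions $\Phi$ of Lemma~\ref{lem:rad}.

\emph{Step 2: times after $T$.} We claim that $z_0<z_*$ and $z_1>z_*/\kappa$ can be chosen so that, for $R\le\eps^{-z_1}$ and some $c>0$,
\begin{equation}\label{eq:late}
R^\sigma\le T,\qquad \int_T^\infty\!\!\int F|\Phi|\lesssim R^\delta(R^\sigma/T)^{n/2-\delta}\lesssim\eps^c\bar M(R).
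\end{equation}
The first bound on the integral follows by summing $k^{-n/2}E(R,k)\lesssim k^{-n/2}(kR)^\delta$ over $k=2^iT/R^\sigma$, $i\ge0$.

The ratio of $R^\delta(R^\sigma/T)^{n/2-\delta}$ to $\bar M(R)$ increases with $R$. So, by continuity, it suffices to check the other two inequalities, with a power of $\eps$ to spare, for $z_0=z_*$ and $R=\eps^{-z_*/\kappa}$. There $T\approx R^{2\theta}$ with $2\theta>\sigma$, and
\[ R^\delta(R^\sigma/T)^{n/2-\delta}\approx R^{\delta-(\kappa-1)(n/2-\delta)},\qquad
\bar M(R)\ge\eps^{p^{J-1}}R^{b_{J-1}}=R^{\delta-(\kappa-1)\gamma/p}. \]
Since $\gamma/p<n/2-\delta$, the claim follows.

\emph{Step 3: the recursion.} Let $0<z<z_1$ and let $\zeta>0$ be small. We claim that there is $c=c(z,\zeta)>0$ such that, for $\eps^{-z}\le R\le\eps^{-z-\zeta}$,
\begin{equation}\label{eq:rec}
\eps+G(R)\lesssim\big(R^{-\kappa b_1}G(\eps^{-2\kappa\zeta}R^\kappa)\big)^{1/p}+\eps^c\bar M(R).
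\end{equation}
The point is that almost all of the source acts before $\Phi$ starts to oscillate.

Since $\sigma\kappa-2\theta=(\sigma-1)(2\theta-\sigma)>0$, we can fix $\sigma'\in(2\theta/\kappa,\sigma)$. Put $T_1=R^{\sigma'}$ and $R_j=2^jR$. If $\zeta$ is small and $1\le 2^j\le\eps^{-\zeta}$, then
\begin{equation}\label{eq:small}
R_j\le\eps^{-z_1},\qquad T_1/R_j^\sigma\le\eps^c,\qquad R_j/\rho(T_1)\le\eps^c .
\end{equation}
For a function $\varphi(x)$, put $\mathcal E(\varphi)=\eps\int f\varphi+\int_0^{T_1}\!\int F\varphi$. Let $\phi=\jb\cdot^{-N}*\phi_0$, with $\phi_0$ as in the proof of Lemma~\ref{lem:pos}. Then $\phi\approx\jb x^{-N}$. By $\int f>0$ and \eqref{eq:AB},
\[ \eps+G(R)\lesssim|\mathcal E(\phi(\cdot/R))|+\eps^c\bar M(R). \]
Since $\jb x^{-N}$ is a symbol of order less than $-n$, the derivatives of order $k$ of $\hat\phi$ are $O(|\xi|^{-k})$. A dyadic decomposition of $\hat\phi$ therefore gives
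\[ \phi(x/R)=\sum_{j\ge0}2^{-jn}\phi_j(x/R_j), \]
with a bounded family $\{\phi_j\}$. By \eqref{eq:AB}, $|\mathcal E(\phi_j(\cdot/R_j))|\lessapprox\bar M(R_j)\le2^{j\beta}\bar M(R)$. So the terms with $2^j>\eps^{-\zeta}$ contribute $O(\eps^c\bar M(R))$.

For the other $j$, let $\Phi_j$ be given by Lemma~\ref{lem:rad} for $\phi_j$, $R_j$ and $K=R_j^{\kappa-1}$. Then $\D(\Phi_j)=\eps\int f\phi_j(\cdot/R_j)$, and
\[ \Big|\D(\Phi_j)+\iint F\Phi_j-\mathcal E(\phi_j(\cdot/R_j))\Big|\lesssim\eps^c\bar M(R_j)\le\eps^c2^{j\beta}\bar M(R). \]
Here we used \eqref{eq:small}, together with Lemma~\ref{lem:rad}(a) and the first bound in \eqref{eq:AB} for $t\le T_1$, the second bound in \eqref{eq:AB} for $T_1\le t\le T$, and \eqref{eq:late} for $t\ge T$. By \eqref{eq:rad}, $|\D(\Phi_j)+\iint F\Phi_j|^p\lesssim R_j^{-\kappa b_1}G(2R_j^\kappa)$. Summing over $j$ gives \eqref{eq:rec}.

\emph{Step 4: conclusion.} For $z>0$ define
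\[ \underline h(z)=\inf_{z'>z}\ \liminf_{\eps\to0}\frac{\log(\eps+G(\eps^{-z'}))}{|\log\eps|},\qquad \bar h(z)=\max_{0\le k\le J}(b_kz-p^k). \]
By Lemma~\ref{lem:G}, $-1\le\underline h(z)\le\delta z$. For small $z$ we have $\bar h(z)=-1\le\underline h(z)$.

Suppose that $\underline h(z)\ge\bar h(z)$ for some $z<z_1$. Take $R=\eps^{-z'}$ in \eqref{eq:rec}, with $z'>z$ so close to $z$ that $\bar h(z')-c<\bar h(z)$. Then the last term is negligible compared with the left-hand side. Letting $z'\to z$ and then $\zeta\to0$, we get
\[ \underline h(\kappa z)\ge\max\{-1,\ p\bar h(z)+\kappa b_1z\}\ge\bar h(\kappa z), \]
because $\kappa b_{k+1}=pb_k+\kappa b_1$. By induction, $\underline h\ge\bar h$ on $(0,\kappa z_1)$. For $z\in(z_*,\kappa z_1)$ this gives $\underline h(z)\ge b_Jz-p^J>\delta z$, a contradiction. \qed

\section{Examples}\label{sec:ex}

\begin{Example}
For the plate equation $u_{tt}+\Delta^2u=|u|^p$, the critical exponent is $p_c=(n+2)/(n-2)$ if $n=3,4$, and
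\[ p_S=\frac{n+6+\sqrt{n^2+20n+36}}{2n}>p_c\qquad\text{if }n\ge5 . \]
As $n\to\infty$, $p_S-1\sim8/n$, while $p_c-1\sim4/n$. At $p=p_S$ one has $\delta<2$ for $n\le9$ and $\delta<4$ for $n\le13$. So, for $5\le n\le13$, there is no global weak solution for any $p\le p_S$ and any data satisfying \eqref{eq:data}.

Now add the damping $(-\Delta)^\theta u_t$, with $1<\theta\le2$ and $n\ge5$. At $p=p_S$ we have $\kappa b_1=(\kappa-p_S)\delta$, where $\kappa=2\theta-1$. If $2\theta-1\ge p_S$, the critical exponent is still $p_S$, but it belongs to the existence range. If $2\theta-1<p_S$, it is
\[ p_D=\frac{n+2+2(\theta-1)(n+1)}{\theta n-2}, \]
and it belongs to the nonexistence range at least for $n\le13$.
\end{Example}

\begin{Example}
Replace $|u|^p$ by $|u_t|^p$ in \eqref{eq:model}. Then $\eta=g=\sigma$ and $p_c=1+\sigma/n$. For $\mu=1$, this exponent is critical when $n\le\sigma-2$, see \cite{DE22}. Theorem~\ref{thm:weak} shows that it is not critical for any $n>\sigma-2$, with or without damping.
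\end{Example}

\begin{Example}
For the Schr\"odinger equation $u_t-i\Delta u=|u|^p$ we have $\eta=g=2$, $\kappa=\infty$ and $p_c=1+2/n$. Blow-up for $p\le p_c$ is due to Ikeda and Wakasugi \cite{IW}. Here $p_S$ is the Strauss exponent, the positive root of $np^2-(n+2)p-2=0$, and small solutions are global for $p$ slightly larger than $p_S$, see \cite{S}.

Let $p_c<p<p_S$. The proof of Theorem~\ref{thm:free}(ii) applies with $\sigma=2$, $S(t)=e^{it\Delta}$, $\alpha=n/(p+1)$ and $d_0=d_1=n(p-1)/(2(p+1))$. Indeed, \eqref{eq:d} holds, \eqref{eq:XY} is the usual dispersive estimate, and $0<\delta<\alpha<\beta<n/2$. So, in every dimension, the solution with datum $\eps f$, $f\in\mathcal S\setminus\{0\}$, has lifespan $O(\eps^{-2p/\gamma})$ for small $\eps$.

At $p=p_S$ one has $\delta=1$ for $n=3$ and $\delta<2$ for $n=4,5$, so Theorem~\ref{thm:weak} covers the endpoint in these dimensions. In particular, $u_t-i\Delta u=|u|^2$ has no global weak solution in $\R^3$ if $u_0\in L^1$ and $\int u_0\,dx>0$. For this equation almost global existence was proved in \cite{GH}.
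\end{Example}

\begin{thebibliography}{99}

\bibitem{C} W. Chen, \emph{The Strauss exponent for strongly damped waves: the radial case}, arXiv:2612.12667.

\bibitem{CG} W. Chen, G. Girardi, \emph{Sharp lifespan estimates for semilinear fractional evolution equations with critical nonlinearity}, arXiv:2412.10022.

\bibitem{DE21} M. D'Abbicco, M. R. Ebert, \emph{$L^p$--$L^q$ estimates for a parameter-dependent multiplier with oscillatory and diffusive components}, J. Math. Anal. Appl. \textbf{504} (2021), 125393.

\bibitem{DE22} M. D'Abbicco, M. R. Ebert, \emph{The critical exponent for semilinear $\sigma$-evolution equations with a strong non-effective damping}, Nonlinear Anal. \textbf{215} (2022), 112637; see also arXiv:2005.10946.

\bibitem{DF} M. D'Abbicco, K. Fujiwara, \emph{A test function method for evolution equations with fractional powers of the Laplace operator}, arXiv:2005.12056.

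\bibitem{EL} M. R. Ebert, L. M. Louren\c co, \emph{The critical exponent for evolution models with power non-linearity}, in: New Tools for Nonlinear PDEs and Application, Birkh\"auser, 2019.

\bibitem{GH} J. Ginibre, N. Hayashi, \emph{Almost global existence of small solutions to quadratic nonlinear Schr\"odinger equations in three space dimensions}, Math. Z. \textbf{219} (1995), 119--140.

\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations \textbf{267} (2019), 5165--5201.

\bibitem{IW} M. Ikeda, Y. Wakasugi, \emph{Small data blow-up of $L^2$-solution for the nonlinear Schr\"odinger equation without gauge invariance}, arXiv:1111.0178.

\bibitem{MS} H. Miyazaki, M. Sobajima, \emph{Threshold for the existence of scattering states for nonlinear Schr\"odinger equations without gauge invariance}, arXiv:2503.07983.

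\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{S} W. A. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. \textbf{41} (1981), 110--133.

\bibitem{YZ} B. Yordanov, Q. S. Zhang, \emph{Finite time blow up for critical wave equations in high dimensions}, J. Funct. Anal. \textbf{231} (2006), 361--374.

\bibitem{Z} Y. Zhou, \emph{Blow up of solutions to semilinear wave equations with critical exponent in high dimensions}, Chinese Ann. Math. Ser. B \textbf{28} (2007), 205--212.

\end{thebibliography}

\end{document}
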